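\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Blowup rate for non-gauge invariant NLS]{Universal blowup rate of smooth solutions for 1D NLS with non-gauge invariant quadratic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $i\partial_tu+\partial_x^2u=|u|^2$ on the circle and on the line. On the circle, all solutions outside one spatially constant family are known to have a finite lifespan $T$. The known proofs, however, do not describe the singularity. We prove that every sufficiently smooth solution with finite lifespan blows up at the ODE rate. Namely, $(T-t)\|u(t)\|_{L^\infty}$ eventually lies between two absolute positive constants. No smallness, sign or symmetry condition is imposed. For small non-constant perturbations of any constant on the circle, we also show that this product tends to $1$, and we classify the blowup profiles.
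\end{abstract}

\maketitle

\section{Introduction}

Once a solution of a nonlinear evolution equation is known to break down, the next question is how fast it grows. For heat equations with a subcritical power source, and for wave equations with a subconformal one, all blowup solutions grow at the rate of the corresponding ODE \cite{GK,GMS,MZ}. The proofs combine a Lyapunov functional in similarity variables with smoothing or finite speed of propagation. These tools are not available for the Schr\"odinger problem
\[
i\partial_tu+\Delta u=f(u).
\]
For $f(u)=-|u|^{p-1}u$, the rate is known in special regimes, such as the one in \cite{MR}. The bounds which hold for data of arbitrary size \cite{MRS,KK} do not determine it.

Here we take $f(u)=|u|^2$ and $\Omega=\T=\R/2\pi\mathbb Z$ or $\Omega=\R$, and we study
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_tu+\partial_x^2u=|u|^2,& t\in[0,T),\ x\in\Omega,\\
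u(0,x)=\phi(x),& x\in\Omega.
\end{cases}
\end{equation}
Let $s\ge1$ be an integer and $\phi\in H^s(\Omega)$. Since $\||u|^2\|_{H^s}\le C_s\|u\|_{L^\infty}\|u\|_{H^s}$, there is a unique maximal solution $u\in C([0,T);H^s)$, and it depends continuously on $\phi$. If the lifespan $T=T(\phi)$ is finite, then $u$ is unbounded on $[0,T)\times\Omega$. See \cite{Caz} for this local theory.

Earlier work on \eqref{eq:NLS} concerns the finiteness of $T$. It was proved under conditions on $\int\phi\,dx$ by Oh \cite{Oh} and Fujiwara and Ozawa \cite{FO} on the torus, and by Ikeda and Wakasugi \cite{IW} on the line. On the circle, Fujiwara and Georgiev settled this question.

\begin{Proposition}[{\cite[Proposition 1.2]{FG}}]\label{P:FG}
Let $\Omega=\T$ and $\phi\in L^2$. Problem \eqref{eq:NLS} has a solution in $C([0,\infty);L^2)\cap C^1([0,\infty);H^{-2})$ exactly when $\phi\equiv i\mu_0$ for some $\mu_0\ge0$.
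\end{Proposition}

These results are proved by contradiction, and they do not show what happens near the time $T$. The explicit solution
\[
u(t,x)=\frac{-i}{T-t}
\]
suggests a rate. However, the Schr\"odinger group is unbounded on $L^\infty$, and waves of high frequency can arrive from far away and focus. It is therefore not clear that other solutions obey this rate. For the related equation $\partial_tu=i\Delta u+|u|^\alpha u$, particular solutions with the ODE rate were constructed backwards from the singularity in \cite{CMZ,CHM}. Those constructions do not apply to given initial data.

Our purpose is to determine the rate for all smooth data. The main result is as follows.

\begin{Proposition}\label{P:main}
There are absolute positive constants $s_0$, $c_0$, $K_0,K_1,\dots$ with the following property. Let $\Omega=\T$ or $\R$, let $s\ge s_0$ be an integer, and let $\phi\in H^s(\Omega)$ have finite lifespan $T$. Then
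\begin{equation}\label{eq:rate}
c_0\le\liminf_{t\nearrow T}(T-t)\|u(t)\|_{L^\infty}\le\limsup_{t\nearrow T}(T-t)\|u(t)\|_{L^\infty}\le K_0,
\end{equation}
and
\begin{equation}\label{eq:rate2}
\limsup_{t\nearrow T}(T-t)^{1+j/2}\|\partial_x^ju(t)\|_{L^\infty}\le K_j\qquad(1\le j\le s-3).
\end{equation}
Moreover, the lifespan is a continuous map from $H^s(\Omega)$ to $(0,\infty]$.
\end{Proposition}

Together with Proposition \ref{P:FG}, this says that \emph{every smooth solution on the circle, except those with $\phi\equiv i\mu_0$, $\mu_0\ge0$, blows up at the ODE rate}. We know of no earlier result that determines the blowup rate of all smooth solutions of a Schr\"odinger equation with power nonlinearity.

Near the constant solutions, and in particular near the global ones, we can say more.

\begin{Proposition}\label{P:flat}
Let $\Omega=\T$, let $s\ge s_0$ be an integer and $c\in\mathbb C$, and let $f\in H^s$ be non-constant. For all sufficiently small $\varepsilon>0$, the solution with $\phi=c+\varepsilon f$ satisfies
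\[
T<\infty,\qquad \lim_{t\nearrow T}(T-t)\|u(t)\|_{L^\infty}=1.
\]
For each $x_0\in\T$, the function
\[
y\mapsto (T-t)\,u\big(t,x_0+(T-t)^{1/2}|\log(T-t)|^{1/4}y\big)
\]
converges locally uniformly, as $t\nearrow T$, to one of
\begin{equation}\label{eq:limits}
0,\qquad -i,\qquad \frac{-i}{1+y^2/\sqrt{160}},
\end{equation}
and the limit is not $0$ for at least one $x_0$. These conclusions hold for all data in an $H^s$ neighborhood of $\phi$. For suitable $c$ and $f$, the third limit occurs for all small $\varepsilon$.
\end{Proposition}

The case $c=0$ describes small data. Proposition \ref{P:flat} is a Schr\"odinger counterpart of the classification of parabolic profiles in \cite{HV}. The factor $|\log(T-t)|^{1/4}$ also appears for the critical complex Ginzburg--Landau equation \cite{NZ}. We have not tried to compute $s_0$. We do not know whether the conclusions of Proposition \ref{P:flat} hold for all smooth solutions which blow up.

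Let us explain the proof of Proposition \ref{P:main}. After rescaling $T-t$ to unit size, the test function method bounds the $L^2$ norm of $u$ on unit space-time boxes by an absolute constant. This bound is very weak. We show that it nevertheless limits the amplification of high frequencies. Over unit time, a suitable norm of order $k$ grows at most by a factor \emph{independent of $k$}, up to an additive constant. Passing to the next scale gains $2^{-k}$, so the iteration contracts when $k$ is large. The mechanism is that a wave of frequency $N$ crosses about $N$ boxes, while a normal form reduces the effect of each box to $O(1/N)$.

Several ingredients have known origins. The test function argument is that of \cite{Oh,IW}. The normal form \cite{Sh,Oz} is the physical space version of the integration by parts in \cite[Lemma 2.1]{FG}. Strichartz estimates on short intervals are used as in \cite{BGT}, and the weight in our energy estimate is in the spirit of \cite{Doi}. Following the Hessian at a blowup point, as we do for Proposition \ref{P:flat}, is close to the parabolic analysis in \cite{CHNW}.

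Section 2 contains the a priori estimates. Propositions \ref{P:main} and \ref{P:flat} are proved in Sections 3 and 4.

\section{Preparation}

Put $v=iu$ and $L=\partial_t-i\partial_x^2$. The equation becomes
\begin{equation}\label{eq:v}
Lv=|v|^2.
\end{equation}
We regard periodic functions as bounded functions on $\R$. Equation \eqref{eq:v} is invariant under $v\mapsto r^2v(t_0+r^2t,rx)$, and by a solution we mean any such rescaling of an $H^s$ solution. Thus $v$ is continuous in time with values in $C_b^{s-1}(\R)$. In Sections 2 and 3, $C$ denotes absolute constants and $C_k$ denotes constants depending only on $k$. In particular they do not depend on the period.

Fix an even $\varphi\in C_c^\infty(-2,2)$ with $\varphi=1$ on $[-1,1]$. For dyadic $N$, set $S_N=\varphi(D/N)$ and $P_N=S_N-S_{N/2}$, where $D=-i\partial_x$. The symbol of $P_N$ is supported in $N/2\le|\xi|\le2N$. We also write
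\[
\langle x\rangle=(1+x^2)^{1/2},\qquad \omega_R(x)=\langle x/R\rangle^{-2}.
\]
In the next three lemmas, $v$ is an arbitrary solution on the time interval $(-1,4/3)$, and $s\ge4$.

\begin{Lemma}\label{L:test}
For $R\ge1$ and $y\in\R$,
\[
\int_0^1\!\!\int_\R\omega_R(x-y)|v|^2\,dx\,dt\le CR.
\]
\end{Lemma}

\begin{proof}
Take a cutoff $\psi_0\in C_c^\infty((-1,4/3)\times\R)$ equal to $1$ on $[0,1]\times[y-1,y+1]$, and put $\psi=\psi_0^4$. Then
\[
\iint|v|^2\psi=-\iint v(\psi_t+i\psi_{xx})\le C\iint|v|\psi_0^2\le C\Big(\iint|v|^2\psi\Big)^{1/2}.
\]
Hence the integral of $|v|^2$ over each unit box is at most $C$. Now sum over the boxes.
\end{proof}

\begin{Lemma}\label{L:low}
For dyadic $M\ge1$ and every interval $I$ of length at most $M$,
\begin{align}
\|S_Mv\|_{L^\infty([0,1]\times\R)}&\le CM^{3/2},\label{eq:low1}\\
\int_0^1\|S_Mv(t)\|_{L^\infty(I)}^2\,dt&\le CM^{4/3}\log(2M).\label{eq:low2}
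\end{align}
\end{Lemma}

\begin{proof}
Fix $x$. The kernel of $S_M$ has $L^1$ norm $C$ and is bounded by $CM\omega_1$. The same holds for $M^{-2}\partial_x^2S_M$. By Cauchy--Schwarz and Lemma \ref{L:test},
\[
\int_0^1\Big(|S_Mv|^2+M^{-4}|\partial_x^2S_Mv|^2+\big|S_M|v|^2\big|\Big)(t,x)\,dt\le CM.
\]
Every subinterval of $[0,1]$ of length $M^{-2}$ therefore contains a time at which $|S_Mv|\le CM^{3/2}$. By \eqref{eq:v}, the variation of $S_Mv(\cdot,x)$ on that subinterval is at most $CM^{3/2}$. This proves \eqref{eq:low1}.

For \eqref{eq:low2}, put $\rho=M^{1/3}$ and divide $[0,1]$ into intervals $J$ of length $\delta=1/\lceil M^{2/3}\rceil$. Choose a Schwartz function $\chi$ with spectrum in $[-1,1]$ and $|\chi|\ge1$ on $[-1,1]$. Put $\chi_y=\chi((x-y)/\rho)$ and $g=\chi_yS_Mv$. Then $Lg=F_1+F_2$, where
\[
F_1=\chi_yS_M|v|^2,\qquad F_2=-2i\chi_y'\partial_xS_Mv-i\chi_y''S_Mv.
\]
With $m(t)=\int\omega_\rho(x-y)|v|^2dx$, we have
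\[
\|g\|_{L^2}^2+\|F_1\|_{L^1}+\delta^2\|F_2\|_{L^2}^2\le Cm(t).
\]
Let $m_{J,y}=\int_Jm\,dt$. Lemma \ref{L:test} gives $\sum_Jm_{J,y}\le C\rho$.

We apply Duhamel's formula on $J$, starting from a time where $m\le m_{J,y}/\delta$. For the initial value and for $F_2$, we use the Strichartz estimate $\|e^{it\partial_x^2}g_0\|_{L^4_tL^\infty_x}\le C\|g_0\|_{L^2}$ on $\R$ (see \cite{Caz}) and H\"older's inequality in time. Since $F_1$ has spectrum in $[-3M,3M]$, it satisfies
\[
\|e^{it\partial_x^2}F_1\|_{L^\infty}\le C\min(M,|t|^{-1/2})\|F_1\|_{L^1}.
\]
Minkowski's inequality then gives
\[
\|g\|_{L^2(J;L^\infty)}^2\le C\delta^{-1/2}m_{J,y}+C\log(2M)\,m_{J,y}^2\le CM^{1/3}\log(2M)\,m_{J,y}.
\]
Sum over $J$ and over $O(M/\rho)$ points $y$ such that the intervals $[y-\rho,y+\rho]$ cover $I$.
\end{proof}

A wave of frequency $N$ travels a distance of order $N$ in unit time. Accordingly, we define
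\[
\|g\|_{(N)}=\sup_{y\in\R}\|g\|_{L^2([y,y+N])},\qquad E_k[g]=\sup_{N\ge2}N^k\|P_Ng\|_{(N)}.
\]
Cauchy--Schwarz on unit intervals gives
\begin{equation}\label{eq:bern}
\|P_Ng\|_{L^\infty}\le CN^{1/2}\|P_Ng\|_{(N)}\le CN^{1/2-k}E_k[g].
\end{equation}
Also $E_k[g]\le C_k\|g\|_{C_b^{k+1}}$. The following lemma is the main estimate of the paper.

\begin{Lemma}\label{L:main}
There is an absolute constant $C_*$ such that, for all integers $k\ge106$ and $s\ge k+2$,
\[
\sup_{0\le t\le1}E_k[v(t)]\le C_*E_k[v(0)]+C_k.
\]
\end{Lemma}

\begin{proof}
Let $E<\infty$ denote the left-hand side. We show that there is $N_0=N_0(k)$ such that
\begin{equation}\label{eq:goal}
\sup_{0\le t\le1}N^k\|P_Nv(t)\|_{(N)}\le CE_k[v(0)]+C_kN^{-1/20}E\qquad(N\ge N_0).
\end{equation}
This suffices. Indeed, by \eqref{eq:low1} the left-hand side of \eqref{eq:goal} is always at most $CN^{k+2}$. Enlarging $N_0$, we obtain $E\le CE_k[v(0)]+E/2+CN_0^{k+2}$.

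The bound $CN^{k+2}$ also proves \eqref{eq:goal} when $N^{k+3}\le E$. We therefore fix a large $N$ and assume
\begin{equation}\label{eq:EN}
E\le N^{k+3}.
\end{equation}
We use the norms
\[
\|g\|_{p,r}=\sup_{y\in\R}\|g\|_{L^p([0,1];L^r([y,y+N]))}.
\]
They satisfy H\"older's inequality. They are translation invariant, so a convolution in $x$ is bounded by the $L^1$ norm of its kernel.

\smallskip
\emph{Step 1. Bounds for the coefficients.}
Let $\I$ be the multiplier with symbol $(1-\varphi(\xi))/(i\xi)$. Its kernel $\mathbf 1_{x>0}-\int_{-\infty}^x\check\varphi$ is real, bounded and rapidly decreasing. For $M\ge2$, the kernel of $(1-S_M)\I$ is the same function evaluated at $Mx$, so it has $L^1$ norm $C/M$. Put
\[
q=\I v,\qquad \Phi=\I|v|^2,\qquad W=N^{-1}\omega_N*|v|^2.
\]
Then $q_x=v-S_1v$ and $Lq=\Phi$. The function $\Phi$ is real. By Lemma \ref{L:test},
\begin{equation}\label{eq:W}
|\Phi|\le CNW,\qquad |W_x|\le W/N,\qquad \|W\|_{1,\infty}\le C.
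\end{equation}

Let $\Lambda$ be dyadic with $N^{31/30}\le\Lambda<2N^{31/30}$. By \eqref{eq:bern}, \eqref{eq:EN} and $k\ge106$,
\[
\|(1-S_\Lambda)v\|_{\infty,\infty}\le CN^{k+3}\Lambda^{1/2-k}\le C.
\]
Dyadic summation of \eqref{eq:low1} gives $\|S_Mq\|_{\infty,\infty}\le CM^{1/2}$ for all $M\ge1$. Using Lemma \ref{L:low} with $M=\Lambda$, we obtain
\begin{equation}\label{eq:c1}
\|v\|_{\infty,\infty}\le CN^{8/5},\qquad \|q\|_{\infty,\infty}\le CN^{3/5},\qquad \|v\|_{2,\infty}\le CN^{7/10}.
\end{equation}
Splitting $q$ at a frequency $M$ comparable to $N^{1/2}$, we also get
\begin{equation}\label{eq:c2}
\|q\|_{2,\infty}\le CM^{1/2}+CM^{-1}\|v\|_{2,\infty}\le CN^{1/4}.
\end{equation}

Write $g^\flat=S_{N/64}g$ and $g^\sharp=g-g^\flat$, and put $d=EN^{-k}$. The functions $v^\flat$ and $q^\flat$ obey the same bounds \eqref{eq:c1} and \eqref{eq:c2}. Summing over the dyadic frequencies $M\ge N/32$ gives
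\begin{equation}\label{eq:c3}
\|v^\sharp\|_{\infty,2}+N\|q^\sharp\|_{\infty,2}\le C_kd.
\end{equation}

\smallskip
\emph{Step 2. Normal form.}
A direct computation gives
\[
L(v\bar q)=|v|^2\bar q+v\Phi-2i\partial_x(v\bar q_x).
\]
Let $I_N=\partial_x^{-1}P_N$, whose kernel has $L^1$ norm $C/N$, and put
\[
z=P_Nv-\tfrac i2I_N(v\bar q).
\]
Since $|v|^2=v\overline{S_1v}+v\bar q_x$, we have
\begin{equation}\label{eq:z}
Lz=P_N(v\overline{S_1v})-\tfrac i2I_N(v\Phi)-\tfrac i2I_N(|v|^2\bar q).
\end{equation}
Both $P_N$ and $I_N$ annihilate products of at most three factors with spectrum in $[-N/32,N/32]$. Hence $I_N(v\bar q)=I_N(v^\sharp\bar q+v^\flat\bar q^\sharp)$, and \eqref{eq:c1}, \eqref{eq:c3} give
\begin{equation}\label{eq:zv}
\|z-P_Nv\|_{\infty,2}\le C_kN^{-1}(N^{3/5}+N^{8/5}N^{-1})d\le C_kN^{-2/5}d.
\end{equation}
In the same way,
\[
I_N(|v|^2\bar q)=I_N(v^\sharp\bar v\bar q+v^\flat\bar v^\sharp\bar q+|v^\flat|^2\bar q^\sharp),
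\]
so that
\[
\|I_N(|v|^2\bar q)\|_{1,2}\le C_kN^{-1}(N^{7/10+1/4}+N^{7/5}N^{-1})d\le C_kN^{-1/20}d.
\]

The other two terms in \eqref{eq:z} are
\begin{align*}
P_N(v\overline{S_1v})&=\overline{S_1v}\,P_Nv+[P_N,\overline{S_1v}]v^\sharp,\\
I_N(v\Phi)&=\Phi\,I_Nv+[I_N,\Phi]v^\sharp+I_N(v^\flat\Phi).
\end{align*}
Inserting $g(x-x')-g(x)=-x'\int_0^1g_x(x-\theta x')\,d\theta$ in the convolutions, we find
\[
\|[P_N,g]v^\sharp\|_{1,2}+N\|[I_N,g]v^\sharp\|_{1,2}\le CN^{-1}\|g_x\|_{1,\infty}\|v^\sharp\|_{\infty,2}.
\]
Here $\|\partial_xS_1v\|_{\infty,\infty}\le C$ by \eqref{eq:low1}, and $\|\Phi_x\|_{1,\infty}\le C\|v\|_{2,\infty}^2\le CN^{7/5}$. So both commutator terms are at most $C_kN^{-3/5}d$. Finally, the spectral supports show that
\[
I_N(v^\flat\Phi)=I_N\big(v^\flat\,(1-S_{N/16})\I(v^\sharp\bar v+v^\flat\bar v^\sharp)\big).
\]
Therefore
\[
\|I_N(v^\flat\Phi)\|_{1,2}\le CN^{-2}\|v\|_{2,\infty}^2\|v^\sharp\|_{\infty,2}\le C_kN^{-3/5}d.
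\]

In the two remaining terms we replace $P_Nv$ by $z$, using \eqref{eq:zv} and $\|\Phi\|_{1,\infty}\le CN$. The result is
\begin{equation}\label{eq:z2}
Lz=\overline{S_1v}\,z-\tfrac i2\Phi\,\partial_x^{-1}z+\mathcal R,\qquad \|\mathcal R\|_{1,2}\le C_kN^{-1/20}d.
\end{equation}

\smallskip
\emph{Step 3. Weighted energy estimate.}
The term containing $\Phi$ gains no power of $N$, and we absorb it into a weight. For $y\in\R$ and a constant $\gamma\ge1$, put
\[
\varpi(t,x)=\omega_N(x-y)\,e(t,x),\qquad e(t,x)=\exp\Big(-\gamma\int_0^tW(t',x)\,dt'\Big).
\]
By \eqref{eq:W}, we have $\exp(-C\gamma)\le e\le1$ and $|e_x|\le C\gamma e/N$. If $N$ is large in terms of $\gamma$, it follows that $e(t,x)\le(1+|x-x'|)e(t,x')$. Thus each of the weights $w=\varpi$ and $w=\varpi W^{1/2}$ satisfies
\[
w(t,x)\le C\langle x-x'\rangle^4w(t,x'),
\]
with $C$ independent of $\gamma$. The spectrum of $z$ lies in $N/2\le|\xi|\le2N$, where $\partial_x^{\pm1}$ acts by convolution with a Schwartz kernel at scale $1/N$. Minkowski's inequality gives
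\[
\|\varpi z_x\|_{L^2}\le CN\|\varpi z\|_{L^2},\qquad
\|\varpi W^{1/2}\partial_x^{-1}z\|_{L^2}\le CN^{-1}\|\varpi W^{1/2}z\|_{L^2}.
\]
Multiply \eqref{eq:z2} by $\varpi^2\bar z$, integrate by parts and take the real part. Since $|\varpi_x|\le C\gamma\varpi/N$, $|S_1v|\le C$ and $|\Phi|\le CNW$, we obtain
\[
\frac12\frac d{dt}\|\varpi z\|_{L^2}^2\le(C-\gamma)\|\varpi W^{1/2}z\|_{L^2}^2+C\gamma\|\varpi z\|_{L^2}^2+\|\varpi z\|_{L^2}\|\varpi\mathcal R\|_{L^2}.
\]
Fix the absolute constant $\gamma$ so that the first term is non-positive. Decomposing $\R$ into intervals of length $N$ gives
\[
\|\varpi z(0)\|_{L^2}\le C\|z(0)\|_{(N)},\qquad \int_0^1\|\varpi\mathcal R\|_{L^2}\,dt\le C\|\mathcal R\|_{1,2}.
\]
Gronwall's inequality and the supremum over $y$ now yield
\[
\|z\|_{\infty,2}\le C\|z(0)\|_{(N)}+C\|\mathcal R\|_{1,2}.
\]
Together with \eqref{eq:zv} and \eqref{eq:z2}, this proves \eqref{eq:goal}.
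\end{proof}

Fix an integer $k_0\ge106$ with $2^{-k_0}C_*\le1/2$. Iterating Lemma \ref{L:main} gives the following bound.

\begin{Corollary}\label{C:it}
Let $k\ge k_0$ and $s\ge k+2$. Let $v$ be a solution on a bounded interval $[0,T')$, not necessarily maximal. For $3T'/4\le t<T'$ and $0\le j\le k-1$,
\[
(T'-t)^{1+j/2}\|\partial_x^jv(t)\|_{L^\infty}\le C_k+B\,(T'-t)^{1/2},
\]
where $B$ depends only on $k$, $T'$ and an upper bound for $\|v(3T'/4)\|_{C_b^{k+1}}$.
\end{Corollary}

\begin{proof}
For $m\ge1$, put
\[
t_m=(1-4^{-m})T',\qquad r_m^2=t_{m+1}-t_m,\qquad v_m(t,x)=r_m^2v(t_m+r_m^2t,r_mx).
\]
Each $v_m$ is a solution on $(-1,4/3)$, and $v_{m+1}(0,x)=\frac14v_m(1,x/2)$. Hence $\|P_Nv_{m+1}(0)\|_{(N)}\le\|P_{2N}v_m(1)\|_{(2N)}$. By Lemma \ref{L:main},
\[
E_k[v_{m+1}(0)]\le2^{-k}E_k[v_m(1)]\le\tfrac12E_k[v_m(0)]+C_k.
\]
Therefore $E_k[v_m(0)]\le2^{1-m}E_k[v_1(0)]+C_k$. Using Lemma \ref{L:main} once more, with \eqref{eq:bern} and \eqref{eq:low1} for $M=1$, we get
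\[
\|\partial_x^jv_m\|_{L^\infty([0,1]\times\R)}\le C_k\big(1+2^{-m}E_k[v_1(0)]\big).
\]
On $[t_m,t_{m+1}]$, the quantities $T'-t$, $r_m^2$ and $4^{-m}T'$ are comparable. The claim follows.
\end{proof}

We finally recall a norm which is close to $L^\infty$ and is controlled under the free flow \cite{Sj,BGOR}. Take a real even $\vartheta\in C_c^\infty(-1,1)$ with $\sum_{\nu\in\mathbb Z}\vartheta(\xi-\nu)=1$, and set
\[
\|g\|_Y=\sum_{\nu\in\mathbb Z}\|\vartheta(D-\nu)g\|_{L^\infty}.
\]
For $|t|\le1$ and $1/2\le r\le2$, we have
\begin{equation}\label{eq:Y}
\begin{gathered}
\|g\|_{L^\infty}\le\|g\|_Y=\|\bar g\|_Y\le C(\|g\|_{L^\infty}+\|g''\|_{L^\infty}),\qquad \|g_1g_2\|_Y\le C\|g_1\|_Y\|g_2\|_Y,\\
\|e^{it\partial_x^2}g\|_Y+\|g(r\,\cdot)\|_Y\le C\|g\|_Y,\qquad \|g'\|_Y^2\le C\|g\|_Y\|g''\|_Y.
\end{gathered}
\end{equation}
These follow by decomposing into the pieces $\vartheta(D-\nu)g$. For the free flow, Galilean invariance shows that the $L^1$ norm of the kernel on each piece does not depend on $\nu$. The last estimate is Landau's inequality for each piece, followed by Cauchy--Schwarz. By dominated convergence, $\|g(r\,\cdot)\|_Y$ is continuous in $(r,g)\in(0,\infty)\times C_b^2$.

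\section{Proof of Proposition \ref{P:main}}

Let $s_0\ge k_0+2$; it will be enlarged in Section 4. The upper bounds in \eqref{eq:rate} and \eqref{eq:rate2} follow from Corollary \ref{C:it} with $T'=T$ and $k=\max(k_0,j+1)$.

For the lower bound, fix $t<T$ and put
\[
V(t',x)=(T-t)\,v\big(t+(T-t)t',(T-t)^{1/2}x\big).
\]
This solution is unbounded on $[0,1)\times\R$. By \eqref{eq:Y} and Duhamel's formula,
\[
\|V(t')\|_Y\le C\|V(0)\|_Y+C\int_0^{t'}\|V\|_Y^2\,dt''\qquad(0\le t'<1).
\]
If $\|V(0)\|_Y$ were smaller than a suitable absolute constant $c_1>0$, then $V$ would stay bounded. Therefore
\[
c_1\le\|V(0)\|_Y\le C\|V(0)\|_{L^\infty}+C\|V(0)\|_{L^\infty}^{1/2}\|\partial_x^4V(0)\|_{L^\infty}^{1/2}.
\]
For $t$ near $T$, \eqref{eq:rate2} gives $\|\partial_x^4V(0)\|_{L^\infty}\le2K_4$. This proves the lower bound in \eqref{eq:rate}.

The lifespan is lower semicontinuous by the local theory. Suppose that it is not upper semicontinuous at $\phi$. Then $T=T(\phi)<\infty$, and there are $T'\in(T,4T/3)$ and $\phi_n\to\phi$ with $T(\phi_n)\ge T'$. The corresponding solutions $v_n$ converge to $v$ in $H^s$ at each time $t<T$, in particular at $3T'/4$. By Corollary \ref{C:it}, they are uniformly bounded on $[3T'/4,T]\times\R$. Then $v$ is bounded on $[0,T)\times\R$, which is a contradiction. \qed

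\section{Proof of Proposition \ref{P:flat}}

We first analyze solutions which are large and vary slowly. We then show that the solutions in Proposition \ref{P:flat} reach this regime. Throughout this section $\Omega=\T$.

Write $v=a+ib$ with $a,b$ real. Then
\begin{equation}\label{eq:ab}
a_t=a^2+S,\qquad b_t=a_{xx},\qquad\text{where } S=b^2-b_{xx}.
\end{equation}
Given $h_0>0$, and as long as $\max a>0$, we put
\[
\lambda(t)=\frac1{\max a(t,\cdot)},\quad \sigma=\int_0^t\frac{dt'}{\lambda(t')},\quad h=(h_0^{-2}+2\sigma)^{-1/2},\quad \ell=\Big(\frac\lambda h\Big)^{1/2},\quad A=\lambda a.
\]
In Lemmas \ref{L:flat} and \ref{L:prof}, a prime denotes $d/d\sigma=\lambda\partial_t$ at fixed $x$. Thus $h'=-h^3$. Differential relations involving $\lambda$ hold for almost every time.

Let $k\ge10$ be the absolute integer chosen in Step 4 below, and let $s_0\ge k+3$. We call $v(0)$ \emph{$h_0$-flat} if $\max a(0,\cdot)>0$ and, at $t=0$,
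\begin{gather*}
\lambda\|v\|_{L^\infty}<2,\qquad \lambda\ell^j\|\partial_x^jv\|_{L^\infty}<1\quad(1\le j\le k+2),\\
\lambda\ell^j\|\partial_x^jb\|_{L^\infty}<h_0\quad(0\le j\le8).
\end{gather*}
This is an open condition in $H^s$.

\begin{Lemma}\label{L:flat}
There is an absolute constant $h_*>0$ such that, if $v(0)$ is $h_0$-flat with $h_0\le h_*$, then on $[0,T)$
\begin{gather}
\lambda_t=-1+O(h^2),\qquad \lambda|b|\le Ch,\qquad \lambda\ell^j|\partial_x^jv|\le C\quad(0\le j\le k),\label{eq:f1}\\
A'=A^2-A+O(h^2),\qquad -2\le A\le1.\label{eq:f2}
\end{gather}
Suppose moreover that $A(t_*,x)\ge1/2$, and put
\begin{gather*}
\sigma_*=\sigma(t_*),\qquad \varrho=h+e^{-\sigma/8}+e^{-(\sigma_*-\sigma)/4},\\
\Theta(z)=1/A(t,x+\ell z),\qquad H=\partial_z^2\Theta(0).
\end{gather*}
Then for $t\le t_*$ we have $A(t,x)\ge1/2$, and
\begin{gather}
1-A(t,x)\le C(h^2+e^{-(\sigma_*-\sigma)/2}),\qquad |\partial_z\Theta(0)|\le C\varrho,\qquad H\ge-C\varrho,\label{eq:f3}\\
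H'=h^2\big(H-20H^3+O(\varrho)\big).\label{eq:f4}
\end{gather}
\end{Lemma}

\begin{proof}
Put $V(t,y)=\lambda v(t,\lambda^{1/2}y)$. We use a continuity argument, assuming that $\max a>0$ and
\begin{equation}\label{eq:boot}
\|V\|_{L^\infty}\le3,\qquad \|V_y\|_{L^\infty}\le9h^{1/2},\qquad \|\partial_y^kV\|_Y\le\Gamma^{k-1}h^{k/2}.
\end{equation}
We shall choose first $k$, then a large $\Gamma$, and finally a small $h_*$. In Steps 1--3, $C$ and $O$ may depend on $k$ and $\Gamma$, whereas $C_k$ never depends on $\Gamma$. By \eqref{eq:Y}, the bounds \eqref{eq:boot} hold strictly at $t=0$. The Landau--Kolmogorov inequality gives
\begin{equation}\label{eq:LK}
\|\partial_y^jV\|_{L^\infty}\le C_k\Gamma^{j-1}h^{j/2}\qquad(1\le j\le k).
\end{equation}
This is the last bound in \eqref{eq:f1}.

\smallskip
\emph{Step 1. The ODE approximation.}
The function $\max a$ is locally Lipschitz in time. Its derivative is $a_t$ evaluated at a maximum point. At such a point,
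\[
\lambda_t=-1-\lambda^2S\le-1+\lambda^2|b_{xx}|\le-1+Ch\le-3/4.
\]
In particular $\max a$ increases. Every weight $w=h^\alpha\lambda^{-\beta}$ with $0\le\alpha\le5$ and $\beta\ge1/2$ now satisfies $(\log w)'\ge1/8$. Hence
\begin{equation}\label{eq:w}
w|_{t=0}\le e^{-\sigma/8}w,\qquad \int_0^\sigma w\,d\tilde\sigma\le8w.
\end{equation}
For $j\le8$, \eqref{eq:ab} gives $(\partial_x^jb)'=O(h\lambda^{-1}\ell^{-j})$. By \eqref{eq:w} and flatness, $|\partial_x^jb|\le Ch\lambda^{-1}\ell^{-j}$. Since $\ell^{-2}=h/\lambda$, it follows that
\begin{equation}\label{eq:S}
|\partial_x^jS|\le Ch^2\lambda^{-2}\ell^{-j}\qquad(0\le j\le6).
\end{equation}
This proves \eqref{eq:f1} and the equation in \eqref{eq:f2}. Since $A'>0$ for $A\le-1$, we have $A\ge-2$. Thus $\|V\|_{L^\infty}\le2+Ch<3$.

\smallskip
\emph{Step 2. The equation for $H$.}
Since $A'<0$ when $A$ is near $1/2$, the condition $A(t_*,x)\ge1/2$ implies $A(t,x)\ge1/2$ for $t\le t_*$. On this interval $(1-A)'\ge(1-A)/2-Ch^2$. Integrating up to $\sigma_*$ gives the first bound in \eqref{eq:f3}.

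The function $g(z)=1-A(t,x+\ell z)$ is non-negative on $\R$, and its derivatives up to order four are bounded by $C$. Hence $|g_z(0)|\le Cg(0)^{1/2}$. Moreover,
\[
0\le g(r)+g(-r)\le2g(0)+r^2g_{zz}(0)+Cr^4\qquad(r>0),
\]
so $g_{zz}(0)\ge-Cg(0)^{1/2}$. Since $\Theta=1/(1-g)$, the rest of \eqref{eq:f3} follows.

Near $x$, put $\theta=1/a$. Then $\theta_t=-1+G$ with $G=-\theta^2S$. At the point $x$, we have $\lambda\le\theta\le2\lambda$ and
\[
|\partial_x^j\theta|\le C\lambda\ell^{-j},\qquad |\partial_x^jG|\le Ch^2\ell^{-j}\qquad(0\le j\le6).
\]
For $3\le j\le6$, apply \eqref{eq:w} to $(\partial_x^j\theta)'=O(h^2\lambda\ell^{-j})$. This gives $|\partial_z^j\Theta(0)|\le C\varrho$. Together with \eqref{eq:f3}, it shows that the derivatives of $\Theta$ at $0$ up to order six differ by $O(\varrho)$ from those of $1+Hz^2/2$.

Next put $\tilde b=b+\partial_x^2\log\theta$. By \eqref{eq:ab},
\[
\tilde b_t=\partial_x^2(G/\theta).
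\]
For $j\le4$, we thus have $(\partial_x^j\tilde b)'=O(h^3\lambda^{-1}\ell^{-j})$, while $\partial_x^j\tilde b=O(h\lambda^{-1}\ell^{-j})$ at $t=0$. By \eqref{eq:w},
\[
|\partial_x^j\tilde b|\le C\varrho h\lambda^{-1}\ell^{-j}\qquad(0\le j\le4).
\]
Substitute $b=\tilde b-\partial_x^2\log\theta$ in $G=\theta^2(b_{xx}-b^2)$. We obtain
\[
\ell^2G_{xx}=h^2\big(\partial_z^2\mathcal G[\Theta](0)+O(\varrho)\big),\qquad
\mathcal G[\Theta]=-\Theta^2\big(\partial_z^4\log\Theta+(\partial_z^2\log\Theta)^2\big).
\]
The number $\partial_z^2\mathcal G[\Theta](0)$ is a smooth function of the derivatives of $\Theta$ at $0$ up to order six, and these range over a compact set on which $\Theta(0)\ge1$. For $\Theta=1+Hz^2/2$, we have
\[
\partial_z^2\log\Theta=H-\tfrac32H^2z^2+O(z^4),\qquad \partial_z^4\log\Theta=-3H^2+15H^3z^2+O(z^4),
\]
and so $\mathcal G[\Theta]=2H^2-10H^3z^2+O(z^4)$. Thus $\ell^2G_{xx}=h^2(-20H^3+O(\varrho))$. Since $H=\theta_{xx}/h$, we have $H'=h^2H+\ell^2G_{xx}$, and \eqref{eq:f4} follows.

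\smallskip
\emph{Step 3. The first derivative.}
Flatness gives $H\le4+16=20$ at $t=0$. When $H\ge1$, \eqref{eq:f4} gives
\[
H'\le Ch_0^2\big(e^{-\sigma/8}+e^{-(\sigma_*-\sigma)/4}\big).
\]
Hence $H\le21$ if $h_*$ is small. So at any fixed time, $\partial_z^2\Theta\le21$ wherever $1\le\Theta\le2$, and $\Theta\ge1$ wherever $A>0$.

Start at a point where $1\le\Theta\le2$ and $|\partial_z\Theta|=p$, and move a distance $p/21$ in the direction in which $\Theta$ decreases. Along the way $\Theta$ keeps decreasing, and it drops by at least $p^2/42$. Hence $p^2\le42$. It follows that $A_1=\lambda\ell a_x$ satisfies $|A_1|\le7$ wherever $A\ge1/2$.

By \eqref{eq:ab}, \eqref{eq:f1} and \eqref{eq:S},
\[
A_1'=(2A-3/2)A_1+O(h^2).
\]
So the bound $|A_1|\le7$ persists while $A<1/2$, and it holds at $t=0$. Consequently $\|V_y\|_{L^\infty}\le(7+Ch)h^{1/2}<9h^{1/2}$.

\smallskip
\emph{Step 4. The top derivative.}
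In this step $C$ is again absolute. For small $h_*$, \eqref{eq:Y}, \eqref{eq:boot} and \eqref{eq:LK} give
\[
\|V\|_Y\le C,\qquad \|\partial_y^jV\|_Y\le C_k\Gamma^{j-1}h^{j/2}\quad(1\le j\le k-1).
\]
For $j=k-1$ we have used the last inequality in \eqref{eq:Y}. By Leibniz' rule,
\[
\|\partial_y^k|V|^2\|_Y\le C\|\partial_y^kV\|_Y+C_k\Gamma^{k-2}h^{k/2}.
\]
Let $t_0\le t$ with $\lambda(t)\ge\lambda(t_0)/4$, and rescale so that $\lambda(t_0)=1$. Then $t-t_0\le1$ and $\sigma(t)-\sigma(t_0)\le2$, so $h(t_0)^{k/2}\le2h(t)^{k/2}$ for small $h_*$. Apply Duhamel's formula to $\partial_x^kv$, and use \eqref{eq:Y} and Gronwall's inequality. For $\mathcal E=h^{-k/2}\|\partial_y^kV\|_Y$, this gives
\[
\mathcal E(t)\le C\Big(\frac{\lambda(t)}{\lambda(t_0)}\Big)^{k/2}\mathcal E(t_0)+C_k\Gamma^{k-2}.
\]
Choose $k\ge10$ with $2^{-k}C\le1/2$. Iterate over the times at which $\lambda=4^{-m}\lambda(0)$, starting from $\mathcal E(0)\le C$. We get $\mathcal E\le C_k\Gamma^{k-2}\le\Gamma^{k-1}/2$ when $\Gamma$ is large. All three bounds in \eqref{eq:boot} are improved, so they hold on $[0,T)$.
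\end{proof}

\begin{Lemma}\label{L:prof}
Under the assumption of Lemma \ref{L:flat}, we have $T<\infty$ and $(T-t)\|v(t)\|_{L^\infty}\to1$. At each $x_0$, the rescaled function in Proposition \ref{P:flat} converges to one of the limits \eqref{eq:limits}. The limit is non-zero exactly on the non-empty set
\[
\Sigma=\{x:\ A(t,x)\ge1/2\text{ for all }t<T\}.
\]
At $x_0\in\Sigma$, it is the third limit if and only if $H$ does not tend to $0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:f1}, $T<\infty$. Since $v$ is unbounded, $\lambda\to0$ as $t\nearrow T$. Hence
\[
\lambda\sim T-t,\qquad \sigma\sim|\log(T-t)|,\qquad \ell\sim(T-t)^{1/2}\big(2|\log(T-t)|\big)^{1/4}.
\]
By \eqref{eq:f2}, $\liminf\min A\ge0$. Since $\max A=1$ and $\lambda\|b\|_{L^\infty}\to0$, we get $(T-t)\|v(t)\|_{L^\infty}\to1$. The sets $\{A(t,\cdot)\ge1/2\}$ are non-empty, compact and decreasing in $t$, so $\Sigma\ne\emptyset$. If $x_0\notin\Sigma$, then at some time $A<1/2$ near $x_0$. By \eqref{eq:f2}, $A\to0$ uniformly near $x_0$, and the limit is $0$.

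Let $x_0\in\Sigma$. Letting $t_*\to T$, we may take $\varrho=h+e^{-\sigma/8}$ in \eqref{eq:f3} and \eqref{eq:f4}. In the variable $\varsigma=\log(h_0/h)$, which tends to infinity, the bounded function $H$ satisfies
\[
dH/d\varsigma=H-20H^3+o(1),\qquad \liminf H\ge0.
\]
For large $\varsigma$, it can cross a given value with $H\ne20H^3$ in only one direction. Hence it converges, and its limit $H_\infty$ is $0$ or $20^{-1/2}$.

Fix $Z>0$ and a large $\Lambda$, and define $t'<t$ by $\sigma(t)-\sigma(t')=\Lambda$. Then $\ell(t)/\ell(t')\to e^{-\Lambda/2}$ as $t\nearrow T$. By Taylor's formula, \eqref{eq:f1} and \eqref{eq:f3}, uniformly for $|z|\le Z$,
\[
1/A(t',x_0+\ell(t)z)-1=\tfrac12H_\infty e^{-\Lambda}z^2+O(Z^3e^{-3\Lambda/2})+o(1).
\]
The flow of $A'=A^2-A$ over time $\Lambda$ multiplies $1/A-1$ by $e^\Lambda$. Thus \eqref{eq:f2} gives
\[
1/A(t,x_0+\ell(t)z)=1+\tfrac12H_\infty z^2+O(Z^3e^{-\Lambda/2})+o(1).
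\]
Let $t\nearrow T$ and then $\Lambda\to\infty$. Since $u=-iv$ and $z=(2^{-1/4}+o(1))y$, we obtain the second or the third limit in \eqref{eq:limits}.
\end{proof}

Let $\mathcal O$ be the set of $v(0)\in H^s(\T)$ whose solution is $h_*$-flat at some time. It is open by continuous dependence, and Lemma \ref{L:prof} applies to all its elements after a time translation. It contains every constant outside $(-\infty,0]$. Indeed, for such constants $b$ does not change and $a$ tends to $+\infty$.

It remains to treat data near $(-\infty,0]$. Write $v=m+w$, where $m=\alpha+i\beta$ is the mean of $v$. Let $\|\cdot\|$ be the normalized $L^2$ norm, with $\|\cdot\|\le\|\cdot\|_{H^s}$, and let $\Pi$ be the projection onto functions of mean zero. From now on, constants may depend on $s$. The number $\beta$ is constant in time, and
\begin{equation}\label{eq:mw}
\dot\alpha=\alpha^2+\beta^2+\|w\|^2,\qquad Lw=\bar mw+m\bar w+\Pi|w|^2.
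\end{equation}
The next lemma shows that the mean eventually dominates the oscillation. It continues the comparison of these two quantities made in \cite{FG}.

\begin{Lemma}\label{L:small}
For each $R\ge1$ there are $\delta,r_1>0$ such that $v(0)\in\mathcal O$ whenever
\[
|m(0)|\le\delta,\qquad 0<r:=\|w(0)\|\le r_1,\qquad \|w(0)\|_{H^s}\le Rr.
\]
\end{Lemma}

\begin{proof}
Put $\rho=|m|+\|w\|_{H^s}$ and
\[
z=w-\tfrac i2\Big(m\,\partial_x^{-2}\bar w+\partial_x^{-1}\Pi\big(w\,\partial_x^{-1}\bar w\big)\Big).
\]
We have $L\partial_x^{-2}\bar w=-2i\bar w+\partial_x^{-2}\overline{Lw}$. Combining this with \eqref{eq:mw} and the product identity in Step 2 of Lemma \ref{L:main}, we find, for $\rho\le1$,
\begin{equation}\label{eq:nf}
\|z-w\|_{H^s}\le C\rho\|w\|_{H^s},\qquad \|Lz-\bar mz\|_{H^s}\le C\rho^2\|w\|_{H^s}.
\end{equation}
Let $p(t)=\exp(-\int_0^t\alpha\,dt')$. Consider the maximal interval starting at $0$ on which
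\begin{equation}\label{eq:b2}
\alpha\le2\delta,\qquad \|w\|\le\delta,\qquad \|pw-e^{-i\beta t}e^{it\partial_x^2}w(0)\|_{H^s}\le r/2.
\end{equation}
On this interval,
\[
r/2\le p\|w\|\le2r,\qquad p\|w\|_{H^s}\le2Rr,\qquad \|w\|_{H^s}\le4R\|w\|.
\]
Thus $\rho\le CR\delta$ and $\rho^2\le CR^2\dot\alpha$, so $\int\rho^2dt\le CR^2\delta$. By \eqref{eq:nf} and Duhamel's formula, the last norm in \eqref{eq:b2} is at most $CR^3\delta r$. We fix $\delta$ so that this is at most $r/4$ and $\rho\le1$.

By \eqref{eq:mw},
\begin{equation}\label{eq:p}
\ddot p=-(\beta^2+\|w\|^2)p\le-\frac{r^2}{4p}.
\end{equation}
If $p(t)\ge\sqrt r$, then $\|w(t)\|\le2\sqrt r$. Otherwise, let $t_0<t$ be the last time at which $p=1$. By concavity, $\dot p\le0$ on $[t_0,t]$. Multiplying \eqref{eq:p} by $\dot p$ and integrating gives
\[
\dot p(t)^2\ge\tfrac12r^2\log(1/p(t))\ge\tfrac14r^2\log(1/r).
\]
Hence $2\delta\ge\alpha=|\dot p|/p\ge\frac14\|w\|\sqrt{\log(1/r)}$. In both cases,
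\begin{equation}\label{eq:wsmall}
\|w\|\le2\sqrt r+\frac{8\delta}{\sqrt{\log(1/r)}},
\end{equation}
which is less than $\delta$ when $r_1$ is small.

No positive function satisfies \eqref{eq:p} on $[0,\infty)$. Indeed, it would be non-decreasing with at most linear growth, and then \eqref{eq:p} would force $\dot p\to-\infty$. Since $v$ is bounded in $H^s$ under \eqref{eq:b2}, the interval ends at a time when $\alpha=2\delta$. By \eqref{eq:wsmall}, the $H^s$ distance from $v$ to the compact set $\{2\delta+i\beta:|\beta|\le\delta\}\subset\mathcal O$ at that time tends to $0$ with $r_1$. So $v(0)\in\mathcal O$ for small $r_1$.
\end{proof}

We now complete the proof of Proposition \ref{P:flat}. We must show that $v(0)=ic+i\varepsilon f$ belongs to $\mathcal O$ for small $\varepsilon$. This is clear if $ic\notin(-\infty,0]$. For $c=0$ it follows from Lemma \ref{L:small}.

Let $ic=-\mu_0<0$ and $\mu(t)=1/(t+1/\mu_0)$. At each fixed time,
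\[
m=-\mu+O(\varepsilon),\qquad w=\varepsilon\zeta+O(\varepsilon^2)\ \text{ in }H^s,
\]
where $L\zeta=-2\mu\re\zeta$ and $\zeta(0)=i\Pi f\ne0$. A direct computation shows that
\[
L\big(\mu^{-1}\zeta+\partial_x^{-2}\im\zeta\big)=0.
\]
On functions of mean zero, the map $\zeta\mapsto\zeta+\mu\partial_x^{-2}\im\zeta$ and its inverse have norm at most $1+\mu_0$, both in $L^2$ and in $H^s$. Hence $\zeta(t)\ne0$, and $\|\zeta(t)\|_{H^s}/\|\zeta(t)\|$ is bounded by a constant $R/2$ independent of $t$. Take $\delta$ from Lemma \ref{L:small} for this $R$, and fix $t_0$ with $\mu(t_0)\le\delta/2$. For small $\varepsilon$, that lemma applies to $v(t_0)$. Thus $v(0)\in\mathcal O$.

Finally, we show that the third limit occurs. Put $\tau=1-t$ and $g=\tau^2(v-1/\tau)$. Then
\[
Lg=-2i\tau^{-1}\im g+\tau^{-2}|g|^2.
\]
The linear part does not increase the $H^s$ norm, and it has the solution
\[
g_1=(\cos\tau+\tau\sin\tau-i\tau\cos\tau)\cos x.
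\]
Take $v(0)=1+\varepsilon g_1|_{t=0}$. For a large fixed $\Lambda$ and $\tau\ge\Lambda\varepsilon$, the energy estimate gives $\|g\|_{H^s}\le C\varepsilon$ and $\|g-\varepsilon g_1\|_{H^s}\le C\varepsilon^2/\tau$. Integrating $b_t=a_{xx}$ gives $\|b\|_{H^{s-2}}\le C\varepsilon/\tau$. At $\tau=\Lambda\varepsilon$, for small $\varepsilon$, we therefore have
\[
\tau v=1+\Lambda^{-1}\cos x+O(\Lambda^{-2})\ \text{ in }H^s,\qquad \|b\|_{H^{s-2}}\le C/\Lambda.
\]
This function is $h_0$-flat with $h_0=1/\max a=O(\Lambda\varepsilon)$, for which $\ell=1$. We take it as new initial data.

Let $x_0\in\Sigma$. By \eqref{eq:f3}, $\cos x_0\ge1-C/\Lambda$, so initially $H\ge1/(2\Lambda)$. Whenever $1/(4\Lambda)\le H\le1/(2\Lambda)$, \eqref{eq:f4} gives $H'\ge-Ch_0^2e^{-\sigma/8}$, provided $\varepsilon$ is small. The total decrease allowed by this inequality is $O(h_0^2)$, so $H\ge1/(4\Lambda)$ for all time. By Lemma \ref{L:prof}, the limit at $x_0$ is the third one in \eqref{eq:limits}. \qed

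\end{document}
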